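\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{note}[theorem]{Note}

\newcommand{\A}{{\sf A}}
\newcommand{\W}{{\sf W}}
\newcommand{\I}{{\sf I}}
\newcommand{\J}{{\sf J}}
\newcommand{\E}{{\sf E}}
\newcommand{\M}{{\sf M}}
\newcommand{\T}{{\sf T}}
\newcommand{\V}{{\sf V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Thin modules, transposition, and spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a formally self-dual distance-regular graph of $q$-Racah type.
Suppose that the irreducible modules of its Terwilliger algebras are thin, have
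equal endpoint and dual endpoint, and have the intersection numbers found by
Caughman and Wolff. Nomura and Terwilliger proved that $\Gamma$ then affords an
explicit spin model. We give a short elementary proof, which covers every
diameter and includes the normalizing constant. The main observation is that
each irreducible module has a basis in which the adjacency matrix and its dual
are transposes of one another. In this basis the key relation says that a
certain matrix is symmetric, and the symmetry is evident from a formula for
that matrix.
\end{abstract}

\section{Introduction}

Jones \cite{Jones} showed that a symmetric complex matrix satisfying the
so-called type II and type III conditions gives an invariant of links. Such a
matrix is a spin model. Following the work of Jaeger \cite{Jaeger} and Nomura
\cite{N}, one looks for spin models in the Bose-Mesner algebra of a
distance-regular graph $\Gamma$. When $\Gamma$ affords a spin model, the
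irreducible modules of its Terwilliger algebras are severely restricted. They
were determined, under mild nondegeneracy conditions, by Curtin, Nomura,
Caughman, and Wolff \cite{CW, Cthin, CN}.

The main theorem of Nomura and Terwilliger \cite[Theorem 14.7]{NT} is a converse.
It says that if $\Gamma$ is formally self-dual of $q$-Racah type and its modules
obey these restrictions, then an explicit matrix $\W$ is a spin model afforded
by $\Gamma$. Their proof identifies each module through the classification of
Leonard systems \cite{Huang, TLeonard}, applies Curtin's results on spin Leonard
pairs \cite{Cspin}, develops a theory of Boltzmann pairs, and normalizes $\W$
with a basic hypergeometric summation formula.

In a later paper \cite{NT2} the same authors construct $\W$ for diameter at
least $3$ from a different hypothesis, an identity that provides a central
element of each Terwilliger algebra. They pass through the
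$\mathbb{Z}_3$-symmetric Askey-Wilson relations, an automorphism that permutes
three generators cyclically, the braid relation $\W\W^*\W=\W^*\W\W^*$, and
formulas for $\W^{\pm1}$ in terms of the distance matrices. This is the closest
work to ours that we know of.

We reprove \cite[Theorem 14.7]{NT}, stated below as Theorem \ref{thm:main},
without any of these tools. The argument is organized around one equation,
$\A_1\W^*\W=\W^*\W\A_1^*$, which we call the Boltzmann relation. It has three
steps.
\begin{enumerate}
\item On each irreducible module, $(\W^*)^{-1}\A\W^*$ is a linear combination
of $\I$, $\A\A^*$, $\A^*\A$, where $\A,\A^*$ are the normalized adjacency and
dual adjacency matrices. In a suitable basis $\A^*$ is the transpose of $\A$,
so this combination is symmetric. Its symmetry is the Boltzmann relation.
\item The Boltzmann relation says that the columns of $\W^*\W$ are eigenvectors
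of $\A_1$. One column gives the entries of $\W$ up to a constant. The columns
together give the type II and type III conditions and show that $\Gamma$
affords $\W$.
\item The constant is read off from the entry of $\W$ at two vertices at maximal
distance. This entry comes from a single divided difference.
\end{enumerate}
We quote only the standard facts listed in Section \ref{sec:prelim}.

Several ingredients have appeared before, although we prove each one that we use.
The basis in Lemma \ref{lem:transpose} is a rescaling of Terwilliger's split
basis \cite{TLeonard}, and the lemma is a form of the self-duality criterion in
\cite[Section 8]{NTaffine}. Antiautomorphisms that exchange two generators are
central to Curtin's work on modular Leonard triples \cite{Cmod}. The
cancellation of off-diagonal entries in Lemma \ref{lem:boltzmann} is due to
Terwilliger \cite[Sections 2, 7]{Ttriple}; see also \cite[Section 5]{Ttet} and
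\cite{NT2}. Lemma \ref{lem:diagonal} corresponds to a special case of a trace
formula that \cite[Section 6]{Ttriple} derives from the Askey-Wilson relations;
see also \cite{NT3}. The divided differences in Lemma \ref{lem:entry} are the
coefficients in an expansion of $\W$ obtained in \cite[Section 11]{Ttriple} and
\cite[Section 6]{Ttet} by hypergeometric methods. The eigenvector reading of the
type III condition goes back to \cite{JMN, N}, and operator versions appear in
\cite{CGM}. Our contribution is the way steps 1--3 combine these ingredients,
which makes the intermediate theory unnecessary.

\medskip
\begin{center} CONTENTS \end{center}
\begin{quote}
1. Introduction \\
2. Spin models and distance-regular graphs \\
3. Thin modules and the transpose \\
4. From the Boltzmann relation to a spin model \\
5. From thin modules to a spin model; the $q$-Racah case
\end{quote}

\section{Spin models and distance-regular graphs}
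\label{sec:prelim}

Let $X$ be a nonempty finite set and let $\V=\C^X$, with coordinate basis
$\{\widehat{y}\}_{y\in X}$. Complex matrices indexed by $X$ act on $\V$. We write
$\I$ for the identity matrix and $\J$ for the all-ones matrix. The square root
$|X|^{1/2}$ is taken to be positive.

\begin{definition} \cite{Jones}
A {\em spin model} is a symmetric matrix $\W$, indexed by $X$ and with no zero
entry, such that for all $x,y,z\in X$,
\begin{align}
\sum_{w\in X}\frac{\W(y,w)}{\W(z,w)} &= |X|\,\delta_{y,z}, \label{eq:II}\\
\sum_{w\in X}\frac{\W(x,w)\W(y,w)}{\W(z,w)}
 &= |X|^{1/2}\frac{\W(x,y)}{\W(x,z)\W(y,z)}. \label{eq:III}
\end{align}
These are the {\em type II} and {\em type III} conditions.
\end{definition}

From now on $\Gamma$ is a distance-regular graph on $X$, with distance function
$\partial$, diameter $D\geq1$, and adjacency matrix $\A_1$. See \cite{BCN} for
background. The Bose-Mesner algebra $\M$ is generated by $\A_1$, and its elements
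are symmetric with constant diagonal. Its primitive idempotents are
$\{\E_i\}_{i=0}^D$, with $\E_0=|X|^{-1}\J$. We have
$\A_1=\sum_{i=0}^D\theta_i\E_i$, where the $\theta_i$ are distinct.

\begin{definition} \cite{N, NT}
For a matrix $\W$ with no zero entry and $y,z\in X$, let $\bu_{y,z}\in\V$ have
$w$-entry $\W(y,w)/\W(z,w)$ for $w\in X$. The graph $\Gamma$ {\em affords} a spin
model $\W$ if $\W\in\M$ and each $\bu_{y,z}$ is an eigenvector of every element
of $\M$.
\end{definition}

Throughout the paper $\Gamma$ is assumed to be formally self-dual with respect
to $\{\E_i\}_{i=0}^D$, meaning that its two eigenmatrices are equal. The ordering
$\{\E_i\}_{i=0}^D$ is then $Q$-polynomial, and the dual eigenvalues are again the
$\theta_i$ \cite[Section 2.3]{BCN}.

For $x\in X$ let $\E_i^*=\E_i^*(x)$ be the diagonal projection onto the span of
the $\widehat{y}$ with $\partial(x,y)=i$. The dual adjacency matrix is
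$\A_1^*=\sum_{i=0}^D\theta_i\E_i^*$, and the Terwilliger algebra $\T=\T(x)$ is
generated by $\A_1$ and $\A_1^*$. By \cite[Lemmas 3.2, 3.4]{Tsub}, $\V$ is a
direct sum of irreducible $\T$-modules, and
\begin{equation}
\E_i\A_1^*\E_j=0 \qquad \text{if } |i-j|>1. \label{eq:tri}
\end{equation}

Let $U\subseteq\V$ be an irreducible $\T$-module that is {\em thin}, so that
$\dim\E_i^*U\leq1$ for all $i$. By \cite[Lemmas 3.9, 3.12]{Tsub} there are
integers $r,s,d$, the {\em endpoint}, {\em dual endpoint}, and {\em diameter} of
$U$, such that
\[
U=\bigoplus_{i=0}^d\E^*_{r+i}U=\bigoplus_{i=0}^d\E_{s+i}U
\]
with all summands of dimension one. For $0\neq\eta\in\E_sU$ the vectors
$\{\E^*_{r+i}\eta\}_{i=0}^d$ form the {\em standard basis} of $U$
\cite[Section 10]{Tsurvey}. In this basis $\A_1$ is tridiagonal with nonzero
subdiagonal and superdiagonal entries. Its entries in positions $(i,i-1)$,
$(i,i)$, $(i,i+1)$ are the {\em intersection numbers} $c_i(U)$, $a_i(U)$,
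$b_i(U)$. Put $c_0(U)=b_d(U)=0$. Since $\A_1\eta=\theta_s\eta$,
\begin{equation}
c_i(U)+a_i(U)+b_i(U)=\theta_s \qquad (0\leq i\leq d). \label{eq:rowsum}
\end{equation}

\section{Thin modules and the transpose}

Fix $x\in X$. We show that on a thin module with equal endpoints, transposition
exchanges $\A_1$ and $\A_1^*$.

\begin{lemma}\label{lem:transpose}
Let $U$ be a thin irreducible $\T$-module whose endpoint and dual endpoint are
equal. Then $U$ has a basis in which the matrix of $\A_1^*$ is the transpose of
the matrix of $\A_1$.
\end{lemma}

\begin{proof}
Write $U_i=\E_{r+i}U$ and $U_i^*=\E^*_{r+i}U$. Choose $0\neq\xi_0\in U_0^*$ and
put $\xi_{i+1}=(\A_1-\theta_{r+i}\I)\xi_i$ for $0\leq i\leq d$, so that
$\xi_{d+1}=0$. In the standard basis $\A_1$ is tridiagonal with nonzero
subdiagonal entries, so $\xi_0,\ldots,\xi_i$ is a basis of
$U_0^*+\cdots+U_i^*$. The vectors $\xi_i,\ldots,\xi_d$ lie in $U_i+\cdots+U_d$
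by construction, and hence form a basis of that space.

We have $(\A_1^*-\theta_r\I)\xi_0=0$. For $1\leq i\leq d$ the vector
$(\A_1^*-\theta_{r+i}\I)\xi_i$ lies in $U_0^*+\cdots+U_{i-1}^*$, and by
\eqref{eq:tri} it also lies in $U_{i-1}+\cdots+U_d$. It therefore equals
$\varphi_i\xi_{i-1}$ for a scalar $\varphi_i$. This scalar is nonzero, since
otherwise $\xi_i,\ldots,\xi_d$ would span a proper submodule of $U$.

Choose $\sigma_i$ with $\sigma_i^2=\varphi_i$. In the basis
$\{\xi_i/(\sigma_1\cdots\sigma_i)\}_{i=0}^d$, the matrix of $\A_1$ is lower
bidiagonal and that of $\A_1^*$ is upper bidiagonal. Both have diagonal entries
$\theta_r,\ldots,\theta_{r+d}$ and off-diagonal entries
$\sigma_1,\ldots,\sigma_d$.
\end{proof}

\section{From the Boltzmann relation to a spin model}

Let $f,\tau_0,\ldots,\tau_D$ be nonzero complex numbers with $\tau_0=1$, and put
\begin{equation}
\W=f\sum_{i=0}^D\tau_i\E_i, \qquad\qquad
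\W^*=\W^*(x)=f\sum_{i=0}^D\tau_i\E_i^*(x). \label{eq:W}
\end{equation}
Both matrices are invertible. The {\em Boltzmann relation at $x$} is the equation
\begin{equation}
\A_1\W^*\W=\W^*\W\A_1^*. \label{eq:B}
\end{equation}

\begin{proposition}\label{prop:spin}
Assume that \eqref{eq:B} holds at every vertex, and let $\kappa$ be the common
diagonal entry of $\W$.
\begin{itemize}
\item[\rm (i)] We have $\kappa\neq0$, and $\W(x,y)=\kappa/\tau_{\partial(x,y)}$
for all $x,y\in X$.
\item[\rm (ii)] If $f\kappa=|X|^{1/2}$, then $\W$ is a spin model afforded by
$\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\partial(x,y)=i$. Then $\A_1^*\widehat{y}=\theta_i\widehat{y}$, so
\eqref{eq:B} gives $\W^*\W\widehat{y}\in\E_i\V$. That is,
\begin{equation}
\bigl(\tau_{\partial(x,w)}\W(y,w)\bigr)_{w\in X}\in\E_{\partial(x,y)}\V.
\label{eq:column}
\end{equation}
For $y=x$ this vector lies in $\E_0\V$ and so is constant. Its $x$-entry is
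$\kappa$, whence $\tau_{\partial(x,w)}\W(x,w)=\kappa$ for all $w$. Since
$\W\neq0$, we have $\kappa\neq0$.

(ii) By (i) the entries of $\W$ are nonzero, and the vector in \eqref{eq:column}
is $\kappa\bu_{y,x}$. Hence $\bu_{y,z}\in\E_{\partial(y,z)}\V$ for all
$y,z\in X$, and $\bu_{y,z}$ is an eigenvector of every element of $\M$. For the
elements $\J$ and $\W$ this reads
\[
\J\bu_{y,z}=|X|\,\delta_{y,z}\bu_{y,z}, \qquad\qquad
\W\bu_{y,z}=f\tau_{\partial(y,z)}\bu_{y,z}=\frac{f\kappa}{\W(y,z)}\bu_{y,z}.
\]
The $x$-entries of these two equations are \eqref{eq:II} and \eqref{eq:III}.
\end{proof}

\begin{note}
By formal self-duality the rank of $\E_i$ is the valency $k_i$. Taking the trace
of $\W$ shows that $f\kappa=|X|^{1/2}$ if and only if
$f^{-2}=|X|^{-3/2}\sum_i k_i\tau_i$. Thus Proposition \ref{prop:spin} also
contains the general results \cite[Theorems 13.7, 13.9]{NT}, whose hypotheses
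include this equation and \eqref{eq:B} on every irreducible module.
\end{note}

\section{From thin modules to a spin model; the $q$-Racah case}

We now state the hypotheses of the main theorem, which remain in force to the
end of the paper. We write $(z;q^2)_n=\prod_{k=0}^{n-1}(1-zq^{2k})$.

\begin{assumption}\label{assump}
The graph $\Gamma$ is formally self-dual with respect to $\{\E_i\}_{i=0}^D$, and
there are $a,q,\alpha,\beta\in\C$ with $aq\alpha\neq0$ such that
\begin{gather}
\theta_i=\alpha(aq^{2i-D}+a^{-1}q^{D-2i})+\beta \qquad (0\leq i\leq D), \notag\\
q^{2i}\neq1 \quad (1\leq i\leq D), \qquad\qquad
a^2q^{2i}\neq1 \quad (1-D\leq i\leq D-1). \label{eq:nonzero}
\end{gather}
For each $x\in X$, each irreducible $\T(x)$-module $U$ is thin, and its endpoint
$r$ equals its dual endpoint. If its diameter $d$ is positive, then with
$\ta=aq^{2r+d-D}$,
\begin{align}
b_i(U)&=\alpha\,
\frac{(q^{i-d}-q^{d-i})(\ta q^{i-d}-\ta^{-1}q^{d-i})(\ta^3-q^{d-2i-1})}
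     {\ta\,(\ta q^{2i-d}-\ta^{-1}q^{d-2i})(\ta+q^{d-2i-1})}, \label{eq:bi}\\
c_i(U)&=\alpha\,
\frac{(q^i-q^{-i})(\ta q^i-\ta^{-1}q^{-i})(1-\ta q^{d-2i+1})}
     {(\ta q^{2i-d}-\ta^{-1}q^{d-2i})(\ta+q^{d-2i+1})} \label{eq:ci}
\end{align}
for $1\leq i\leq d-1$, and
\begin{equation}
b_0(U)=\alpha\,\frac{(q^{-d}-q^d)(\ta^3-q^{d-1})}{\ta\,(\ta+q^{d-1})}, \qquad
c_d(U)=\alpha\,\frac{(q^{-d}-q^d)(\ta-q^{d-1})}{q^{d-1}(\ta+q^{1-d})}.
\label{eq:ends}
\end{equation}
\end{assumption}

\begin{note}
On substituting the value of $\ta$, the formulas \eqref{eq:bi}--\eqref{eq:ends}
become those of \cite[Lemma 12.9]{NT}. Hence \cite[Assumption 14.1]{NT} implies
Assumption \ref{assump}. The former also specifies $\alpha$, $\beta$ and the
intersection numbers of $\Gamma$, and restricts $a^3$. We do not need these
further conditions.
\end{note}

\begin{definition}\label{def:W} \cite[Definition 14.2]{NT}
Let $\W$ and $\W^*$ be given by \eqref{eq:W}, with
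\[
\tau_i=(-1)^ia^{-i}q^{i(D-i)} \quad (0\leq i\leq D), \qquad\qquad
f^2=\frac{|X|^{3/2}\,(aq^{1-D};q^2)_D}{(a^{-2};q^2)_D}.
\]
By \eqref{eq:nonzero}, the right-hand side of the last equation is defined and
nonzero.
\end{definition}

Put $t_i=aq^{2i-D}$ and $\vt_i=t_i+t_i^{-1}$. The normalized matrices
$\A=(\A_1-\beta\I)/\alpha$ and $\A^*=(\A_1^*-\beta\I)/\alpha$ have eigenvalue
$\vt_i$ on $\E_i\V$ and $\E_i^*\V$, respectively. Let $g$ be the polynomial of
degree at most $D$ with $g(\vt_i)=\tau_i$ for $0\leq i\leq D$. Then
\begin{equation}
\W=fg(\A), \qquad\qquad \W^*=fg(\A^*). \label{eq:g}
\end{equation}
For $0\leq i\leq D-1$ we have
\begin{equation}
t_{i+1}=q^2t_i, \qquad\qquad \tau_{i+1}=-\frac{\tau_i}{qt_i}. \label{eq:step}
\end{equation}
By \eqref{eq:nonzero}, $qt_i\neq\pm1$ for $0\leq i\leq D-1$ and $t_i\neq\pm1$ for
$1\leq i\leq D-1$. Since $\ta q^{2i-d}=t_{r+i}$, no denominator in
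\eqref{eq:bi}--\eqref{eq:ends} vanishes.

\begin{lemma}\label{lem:diagonal}
Let $U$ be an irreducible $\T(x)$-module with endpoint $r$ and diameter $d$. Then
$(a_i(U)-\beta)(\vt_{r+i}+q+q^{-1})$ has the same value for all $0\leq i\leq d$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Put $u=\ta q^{-d}$ and $v=\ta q^d$. By
\eqref{eq:rowsum},
\[
\frac{a_i(U)-\beta}{\alpha}=u+u^{-1}-\frac{b_i(U)+c_i(U)}{\alpha}.
\]
The claim is thus an identity between rational expressions in $\ta$ and $q$ whose
denominators are nonzero at the given values. It suffices to prove it with $\ta$
and $q$ as indeterminates. In that setting \eqref{eq:bi} and \eqref{eq:ci} also
hold for $i=0$ and $i=d$, where they reduce to \eqref{eq:ends} and
$c_0(U)=b_d(U)=0$. Define
\[
F(t)=\frac{(t-v)(ut-1)(uvqt-1)}{uv\,(t^2-1)(qt+1)}, \qquad
G(t)=u+u^{-1}-F(t)-F(t^{-1}).
\]
At $t=\ta q^{2i-d}$, the first two factors of the numerator in \eqref{eq:bi} have
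product $(t-v)(ut-1)/(\ta t)$, and those in \eqref{eq:ci} have product
$(t-u)(vt-1)/(\ta t)$. Using $q^{d-2i}=\ta/t$ in the other factors, we get
$b_i(U)=\alpha F(t)$ and $c_i(U)=\alpha F(t^{-1})$. Hence
$a_i(U)-\beta=\alpha G(t_{r+i})$.

Since $F(\infty)=u$ and $F(0)=u^{-1}$, the function $G$ vanishes at $0$ and
$\infty$. Its poles are at most simple and lie among $\pm1,-q,-q^{-1}$. The
symmetry $G(t)=G(t^{-1})$ forces the residues at $\pm1$ to vanish. Therefore
\[
G(t)\,(t+t^{-1}+q+q^{-1})=G(t)\,\frac{(t+q)(t+q^{-1})}{t}
\]
has no pole, even at $0$ or $\infty$, and so is constant.
\end{proof}

\begin{lemma}\label{lem:boltzmann}
The Boltzmann relation \eqref{eq:B} holds at every $x\in X$.
\end{lemma}

\begin{proof}
Suppose first that $q^4\neq1$, which is automatic when $D\geq2$. It suffices to
prove \eqref{eq:B} on each irreducible $\T(x)$-module $U$. Let $r$ be the
endpoint of $U$, and consider the action on $U$ of
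\[
Z=(\W^*)^{-1}\A\W^*+\frac{q\A^*\A-q^{-1}\A\A^*}{q^2-q^{-2}}.
\]
In the standard basis $\A^*$ and $\W^*$ are diagonal. So the $(i,j)$-entry of $Z$
is the $(i,j)$-entry of the tridiagonal matrix $\A$, multiplied by
\[
\frac{\tau_{r+j}}{\tau_{r+i}}+\frac{q\vt_{r+i}-q^{-1}\vt_{r+j}}{q^2-q^{-2}}.
\]
This factor is zero when $|i-j|=1$, by \eqref{eq:step} and the identities
\[
\frac{q\vt_k-q^{-1}\vt_{k+1}}{q^2-q^{-2}}=\frac{1}{qt_k}, \qquad\qquad
\frac{q\vt_{k+1}-q^{-1}\vt_k}{q^2-q^{-2}}=qt_k.
\]
When $i=j$ the factor is $(\vt_{r+i}+q+q^{-1})/(q+q^{-1})$, and the entry of $\A$
is $(a_i(U)-\beta)/\alpha$. By Lemma \ref{lem:diagonal}, $Z$ acts on $U$ as a
scalar.

Now use the basis of Lemma \ref{lem:transpose}. In this basis $\A^*$ is the
transpose of $\A$, and by \eqref{eq:g} $\W^*$ is the transpose of $\W$. The
matrices $\A^*\A$, $\A\A^*$, $Z$ are symmetric, and hence so is
$(\W^*)^{-1}\A\W^*$. Equating this matrix with its transpose gives
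\[
(\W^*)^{-1}\A\W^*=\W\A^*\W^{-1}
\]
on $U$. This is equivalent to \eqref{eq:B} on $U$.

If $q^4=1$ then $D=1$ and $\Gamma$ is complete, and we check \eqref{eq:B}
directly. The module $U$ spanned by $\widehat{x}$ and the all-ones vector has
$r=0$, $d=1$, $b_0(U)=|X|-1$, and $c_1(U)=1$. Dividing the two equations in
\eqref{eq:ends} gives $|X|=(1+a)^2/a$. The matrix $\W^*\W$ is a scalar multiple
of $K=(\I-(1+a)\E_0^*)(\I-(1+a)\E_0)$. From $|X|\E_0\E_0^*\E_0=\E_0$ and
$|X|\E_0^*\E_0\E_0^*=\E_0^*$ we get $\E_0K=-(1+a)\E_0\E_0^*=K\E_0^*$. This is
\eqref{eq:B}, because $\A_1=|X|\E_0-\I$ and $\A_1^*=|X|\E_0^*-\I$.
\end{proof}

It remains to compute one entry of $\W$.

\begin{lemma}\label{lem:entry}
If $\partial(x,y)=D$, then $f\tau_D\W(x,y)=|X|^{1/2}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the coefficient of $\lambda^D$ in $g(\lambda)$, and put
$h(\lambda)=\prod_{n=1}^D(\lambda-\vt_n)$. The polynomial $g-\gamma h$ has degree
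less than $D$, so $(g-\gamma h)(\A)$ has $(x,y)$-entry zero. Since
$h(\A)=h(\vt_0)\E_0$, it follows that
\begin{equation}
\W(x,y)=f\gamma\,h(\vt_0)/|X|. \label{eq:corner}
\end{equation}

By Newton's interpolation formula $\gamma=\Delta_D(0)$, where the divided
differences are defined by $\Delta_0(i)=\tau_i$ and
$\Delta_{n+1}(i)=(\Delta_n(i+1)-\Delta_n(i))/(\vt_{i+n+1}-\vt_i)$. Note that
\begin{equation}
\vt_{i+n}-\vt_i=(q^n-q^{-n})(q^nt_i-q^{-n}t_i^{-1}). \label{eq:diff}
\end{equation}
By \eqref{eq:step} and \eqref{eq:diff}, for $i+n<D$,
\begin{align*}
\frac{\tau_{i+1}}{(qt_{i+1};q^2)_n}-\frac{\tau_i}{(qt_i;q^2)_n}
&=\frac{\tau_i\,(q^{2n+1}t_i-q^{-1}t_i^{-1})}{(qt_i;q^2)_{n+1}}\\
&=\frac{\tau_i}{(qt_i;q^2)_{n+1}}\cdot
  \frac{q^n(\vt_{i+n+1}-\vt_i)}{q^{n+1}-q^{-n-1}}.
\end{align*}
Induction on $n$ now gives
\[
\Delta_n(i)=\frac{\tau_i}{(qt_i;q^2)_n}\prod_{k=1}^n\frac{q^{k-1}}{q^k-q^{-k}}
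\qquad (i+n\leq D).
\]
By \eqref{eq:diff},
$\vt_0-\vt_n=-aq^{n-D}(q^n-q^{-n})(1-a^{-2}q^{2D-2n})$. Also
$\tau_D=(-a)^{-D}$. Therefore
\[
\tau_D\,\gamma\,h(\vt_0)
=\frac{(a^{-2};q^2)_D}{(aq^{1-D};q^2)_D}\prod_{n=1}^Dq^{2n-1-D}
=\frac{(a^{-2};q^2)_D}{(aq^{1-D};q^2)_D}
=\frac{|X|^{3/2}}{f^2}.
\]
Substituting this into \eqref{eq:corner} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main} {\rm \cite[Theorem 14.7]{NT}}
Under Assumption \ref{assump}, the graph $\Gamma$ affords a spin model, namely
the matrix $\W$ of Definition \ref{def:W}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:boltzmann}, Proposition \ref{prop:spin} applies. Choose
$x,y\in X$ at distance $D$. Part (i) of the proposition gives
$\kappa=\tau_D\W(x,y)$, so $f\kappa=|X|^{1/2}$ by Lemma \ref{lem:entry}. Part
(ii) completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BCN} A.E. Brouwer, A.M. Cohen, A. Neumaier, {\em Distance-Regular
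Graphs}, Springer, Berlin, 1989.

\bibitem{CW} J.S. Caughman, N. Wolff, The Terwilliger algebra of a
distance-regular graph that supports a spin model, J. Algebraic Combin. 21 (2005)
289--310.

\bibitem{CGM} A. Chan, C. Godsil, A. Munemasa, Four-weight spin models and Jones
pairs, Trans. Amer. Math. Soc. 355 (2003) 2305--2325.

\bibitem{Cthin} B. Curtin, Distance-regular graphs which support a spin model are
thin, Discrete Math. 197/198 (1999) 205--216.

\bibitem{Cmod} B. Curtin, Modular Leonard triples, Linear Algebra Appl. 424
(2007) 510--539.

\bibitem{Cspin} B. Curtin, Spin Leonard pairs, Ramanujan J. 13 (2007) 319--332.

\bibitem{CN} B. Curtin, K. Nomura, Some formulas for spin models on
distance-regular graphs, J. Combin. Theory Ser. B 75 (1999) 206--236.

\bibitem{Huang} H.-W. Huang, The classification of Leonard triples of QRacah
type, Linear Algebra Appl. 436 (2012) 1442--1472.

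\bibitem{Jaeger} F. Jaeger, Strongly regular graphs and spin models for the
Kauffman polynomial, Geom. Dedicata 44 (1992) 23--52.

\bibitem{JMN} F. Jaeger, M. Matsumoto, K. Nomura, Bose-Mesner algebras related to
type II matrices and spin models, J. Algebraic Combin. 8 (1998) 39--72.

\bibitem{Jones} V.F.R. Jones, On knot invariants related to some statistical
mechanical models, Pacific J. Math. 137 (1989) 311--334.

\bibitem{N} K. Nomura, An algebra associated with a spin model, J. Algebraic
Combin. 6 (1997) 53--58.

\bibitem{NTaffine} K. Nomura, P. Terwilliger, Affine transformations of a Leonard
pair, Electron. J. Linear Algebra 16 (2007) 389--418.

\bibitem{NT} K. Nomura, P. Terwilliger, Leonard pairs, spin models, and
distance-regular graphs, arXiv:1907.03900.

\bibitem{NT2} K. Nomura, P. Terwilliger, Spin models and distance-regular graphs
of $q$-Racah type, arXiv:2308.11061.

\bibitem{NT3} K. Nomura, P. Terwilliger, Spin Leonard pairs and the zero diagonal
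space, arXiv:2509.21520.

\bibitem{Tsub} P. Terwilliger, The subconstituent algebra of an association
scheme I, J. Algebraic Combin. 1 (1992) 363--388.

\bibitem{TLeonard} P. Terwilliger, Two linear transformations each tridiagonal
with respect to an eigenbasis of the other, Linear Algebra Appl. 330 (2001)
149--203.

\bibitem{Tsurvey} P. Terwilliger, An algebraic approach to the Askey scheme of
orthogonal polynomials, in: {\em Orthogonal Polynomials and Special Functions},
Lecture Notes in Math. 1883, Springer, Berlin, 2006, 255--330.

\bibitem{Ttriple} P. Terwilliger, Leonard triples of $q$-Racah type,
arXiv:1609.05488.

\bibitem{Ttet} P. Terwilliger, Tridiagonal pairs of $q$-Racah type and the
$q$-tetrahedron algebra, arXiv:2006.02511.

\end{thebibliography}

\end{document}
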